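# Frustration-enhanced ordering and the 4/7 cusp of the antiferromagnetic Ising model with ferromagnetic next-nearest-neighbor interactions on the kagome lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the kagome Ising model with antiferromagnetic nearest-neighbor coupling $J_1$ and ferromagnetic next-nearest-neighbor coupling $J_2$. Numerical work finds two transition lines, $T_1$ and $T_2$, which meet at the Ising point $T_c$ of three decoupled sublattices as $r=J_2/J_1\to\infty$. We prove that $T_1/T_c-1$ and $T_2/T_c-1$ are both positive and of exact order $r^{-4/7}$, with no logarithmic correction. A weak frustrating coupling therefore raises the ordering temperature, and the two lines end in a cusp. The proof combines reflection positivity, correlation inequalities for a frustrated trilayer, and a surface-tension estimate. We also prove that six ferrimagnetic phases exist at low temperature, uniformly in $J_1>0$. The existence of the intermediate critical phase is not proved.

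## I. INTRODUCTION

Frustration usually works against order. Familiar examples are spin ice [1] and the antiferromagnetic (AF) nearest-neighbor (NN) Ising model on the kagome lattice, which keeps an extensive entropy and a finite correlation length down to zero temperature [2,3].

Further-neighbor interactions lift this degeneracy [4]. Takagi and Mekata argued that a ferromagnetic (F) next-nearest-neighbor (NNN) coupling produces a ferrimagnetic phase, reached through two Berezinskii-Kosterlitz-Thouless (BKT) transitions of six-state clock type [5]. Later simulations support this picture [6,7].

The NNN bonds split the kagome lattice into three larger kagome lattices $\Lambda_0,\Lambda_1,\Lambda_2$. The Hamiltonian is

$$H=J_1\sum_{\rm NN}s_is_j-J_2\sum_{\rm NNN}s_is_j,\qquad s_i=\pm1. \tag{1}$$

We write $K_1=J_1/T$, $K=J_2/T$, and $r=J_2/J_1$. At $J_1=0$ the sublattices decouple and order at $K_c=\frac14\ln(3+2\sqrt3)$, that is, at $T_c=J_2/K_c$ [8].

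The closest earlier work is that of Okabe and Otsuka [9]. They computed both transition lines for $1/8\le r\le 8$ and for $J_1=\infty$, in the plane of $u=e^{-K_1}$ and $v=e^{K}$. They concluded that the lines merge at $u=1$, $v_c=e^{K_c}$. Their calculation does not determine the shape of the lines near this point, where the relevant length diverges.

For F-coupled layers, scaling theory predicts a shift of $T_c$ by the power $1/\gamma=4/7$ of the coupling [10]. A logarithmic correction has been proposed for square-lattice bilayers on numerical grounds [11]. In model (1) the coupling is frustrated. The Griffiths inequalities then fail, and even the sign of the shift is not evident.

Here we prove that, for all large $r$,

$$c\,r^{-4/7}\le \frac{T_1}{T_c}-1\le\frac{T_2}{T_c}-1\le C\,r^{-4/7}, \tag{2}$$

with constants $c,C>0$. The difficult part is the lower bound, which asserts order at temperatures where each sublattice alone is disordered. We compare (1) with a frustrated trilayer that is ferromagnetic in suitable variables. We then prove that the trilayer orders, and transfer the result to (1) by reflection positivity.

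Section II develops the tools. Section III states and proves the results and compares them with numerical estimates. Section IV gives a summary and the open questions.

## II. ANALYTICAL METHODS

Throughout, $c$ and $C$ are positive constants that may change from line to line. We use the Griffiths, FKG, and Holley inequalities and the Fortuin-Kasteleyn (FK) representation freely [12].

A Gibbs state is *periodic* if it is invariant under a rank-two lattice of translations. In a region of linear size $n$, changing boundary conditions changes $\ln Z$ by $O(n)$. Such errors may depend on all parameters, because $n\to\infty$ is always taken first.

### A. Near-critical estimates for one sublattice

Regard the kagome sites as the edge midpoints of a triangular lattice $\mathbb T$ of unit spacing. Three-color the vertices of $\mathbb T$, and let $\Lambda_\alpha$ consist of the edges that miss color $\alpha$. NN sites lie on a common face, and NNN sites are edges meeting at $120^\circ$. A unit translation $\mathbf a$ maps $\Lambda_\alpha$ to $\Lambda_{\alpha+1}$.

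The sites of $\Lambda_0$ are the edge midpoints of a honeycomb lattice. Let $\mathbb D$ be that lattice with the midpoints added as vertices. By the star-triangle relation, the F model on $\Lambda_0$ with coupling $K$ is a marginal of the NN model on $\mathbb D$ with coupling $\tilde K$, where $2\cosh2\tilde K=e^{4K}+1$.

By the series law, the FK measure on $\mathbb D$ reduces to that of the isoradial honeycomb lattice. We can therefore use the following results, with $\ell$ large.

**(P1)** Let $|K-K_c|\le1/\ell$ and $n\le C\ell$. Crossing probabilities of rectangles of fixed shape and size $n$ are bounded away from 0 and 1, for every boundary condition ([13], Theorem 1.3).

**(P2)** In the same range, $\langle s_xs_y\rangle\asymp n^{-1/4}$ for $|x-y|\asymp n$ ([14], Theorem 1.1). The usual gluing arguments with (P1) give two consequences.

- A site connects to distance $n$ with probability at most $Cn^{-1/8}$.
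- In a free box of size $n$, a bulk site connects to a given macroscopic disc with probability at least $cn^{-1/8}$, and to another bulk site with probability at least $cn^{-1/4}$.

**(P3)** The characteristic length is of order $|K-K_c|^{-1}$ ([13], Corollary 1.4). By the usual finite-size bootstrap, at $K=K_c+1/\ell$ rectangles of fixed shape and size $M\ell$ are crossed with probability tending to 1 as $M\to\infty$. This is uniform in $\ell$ and in the boundary condition. At $K=K_c-1/\ell$, connections decay exponentially on the scale $\ell$, so the susceptibility is at most $C\ell^{7/4}$.

### B. Reflection positivity

Reflection in a line of $\mathbb T$ preserves each $\Lambda_\alpha$. The only bonds cut by the line are NNN bonds joining mirror-image sites, and each NNN bond is cut by exactly one line. Hence (1) is reflection positive for every $J_1$.

We recall the consequences for one family of parallel lines [15]. Cut a rectangular torus along such lines into an even number $k$ of equal strips. Write each cut bond as

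$$e^{-K(s-s'-h)^2/2}=\int e^{i\xi(s-s'-h)}\,d\varpi(\xi),$$

with $\varpi$ Gaussian and $h=0$ in the original model. Then $Z={\rm Tr}\prod_jA_jU_j$. The strip operator $A_j$ acts on functions of the $\xi$'s and of the spins on the lines, and $U_j$ is multiplication by $e^{-i\xi\cdot h}$.

Reflecting a strip replaces $A_j$ by its adjoint. Since $U_j$ is unitary, Hölder's inequality for Schatten norms gives

$$Z\le\prod_j\left[{\rm Tr}(A_jA_j^*)^{k/2}\right]^{1/k}. \tag{3}$$

This also holds with observables inserted inside the strips. For a single F sublattice it gives Gaussian domination:

$$\Big\langle\exp\sum_eh_e\nabla_es\Big\rangle\le\exp\Big(\sum_e\frac{h_e^2}{2K}\Big). \tag{4}$$

Here $e$ runs over bonds of one direction, and $\nabla_es$ is the spin difference across $e$. In a free rhombus of side $n$, Eq. (4) holds for bounded $h$ up to a factor $e^{O(n)}$.

A rectangular torus is adapted to only one of the three families of lines, so we combine the families at the level of free energies. Repeated reflections were used for the honeycomb lattice by Frank and Lieb [16]. Chessboard estimates for all periodic Gibbs states appear, for rectangular cells, in Hadas and Peled [17].

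Tile the plane by equilateral triangles, called *cells*, with sides on lines of $\mathbb T$. Let $f>0$ depend on the spins in the interior of one cell. Let $f_\tau$ be its image in the cell $\tau$ under the reflections in the sides of the tiling. Define

$$z(f)=\lim\Big\langle\prod_\tau f_\tau\Big\rangle^{1/\#\text{cells}}.$$

**Lemma 1.** *For every periodic Gibbs state $\mu$ of (1) and every finite set $S$ of cells, $\mu(\prod_{\tau\in S}f_\tau)\le z(f)^{|S|}$.*

*Proof.* First let $S$ be periodic, with density $\nu(S)$, and put

$$\Delta(S)=\lim\frac{\ln\langle\prod_{\tau\in S}f_\tau\rangle}{\#\text{cells}}-\nu(S)\ln z(f).$$

Let $\omega(S)$ be the number, per cell, of sides that separate $S$ from its complement. Choose the direction that carries most of these sides. Let $S_j$ be the pattern generated by repeatedly reflecting the $j$th strip of that direction.

By (3), $\Delta(S)$ is at most the average of the $\Delta(S_j)$. The pattern $S_j$ has no separating sides in the chosen direction, and the other sides are interior to strips. The average of $\omega(S_j)$ is thus at most $\frac23\omega(S)$. Iterating, we bound $\Delta(S)$ by an average over patterns whose mean $\omega$ is arbitrarily small.

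Now cut any pattern into rhombi of side $k$ cells. All but a fraction $Ck^2\omega$ of them are completely full or completely empty. Hence $\Delta\le C/k+Ck^2\omega$, and so $\Delta(S)\le0$. By periodic repetition, any set $S$ in a rhombus of side $n$ therefore satisfies

$$\Big\langle\prod_{\tau\in S}f_\tau\Big\rangle\le z(f)^{|S|}e^{O(n)}.$$

Finally let $S$ be finite and $F=\prod_{\tau\in S}f_\tau$. Let $F_i$ be disjoint translates of $F$ by a lattice that preserves $\mu$ and the functions $f_\tau$. For $\lambda>0$, expanding the product gives

$$\lim\frac{1}{\#\{i\}}\ln\Big\langle\prod_i(1+\lambda F_i)\Big\rangle\le\ln\big(1+\lambda z(f)^{|S|}\big).$$

The left side can be computed in $\mu$, up to boundary terms. By Jensen's inequality it is at least $\mu(\ln(1+\lambda F))$. Divide by $\lambda$ and let $\lambda\to0$. ∎

### C. Comparison with a trilayer

For $x\in\Lambda_0$ put $\varphi_\alpha(x)=s_{x+\alpha\mathbf a}$, and define

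$$g=2K_1,\qquad V=\sum_x\sum_{\alpha<\beta}\varphi_\alpha(x)\varphi_\beta(x).$$

Let $E_0$ denote three independent F layers with coupling $K$. The *trilayer* is $E_0$ reweighted by $e^{-gV}$. It is frustrated at every $x$.

**Lemma 2.** *Let $K\ge K_c/2$ and $g\le1$. In a free rhombus of side $n$, every function $0\le\Phi\le1$ of the spins satisfies*

$$\langle\Phi\rangle_{\rm kag}\le e^{Cg^{3/2}n^2+O(n)}\,\langle\Phi\rangle_{\rm tri}^{1/2}.$$

*Proof.* Each site has two NN sites in each other sublattice. Hence $\sum_{\rm NN}s_is_j=2V+G$, where, up to boundary terms, $G$ is a sum of terms $\varphi_\alpha(x)[\varphi_\beta(y)-\varphi_\beta(x)]$ with $|x-y|$ bounded.

Telescoping along short paths writes $G$ as a sum of nine expressions $\sum_eh_e\nabla_e\varphi_\beta$, one for each pair $\alpha<\beta$ and each bond direction. The coefficients $h_e$ are bounded and depend only on $\varphi_\alpha$. Conditioning on $\varphi_\alpha$, and using (4) and Hölder's inequality, gives

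$$E_0[e^{\lambda G}]\le e^{C\lambda^2n^2+O(n)}.$$

Take $\theta=1+\sqrt g$, with conjugate exponent $\theta'\le2/\sqrt g$. Put $Z_{\rm tri}=E_0[e^{-gV}]$ and $Z_{\rm kag}=E_0[e^{-gV-K_1G}]$. Both are at least 1 by Jensen's inequality. Using $|V|,|G|\le Cn^2$, we find

$$E_0[\Phi e^{-gV-K_1G}]\le E_0[\Phi e^{-\theta gV}]^{1/\theta}E_0[e^{-\theta'K_1G}]^{1/\theta'}\le e^{Cg^{3/2}n^2+O(n)}Z_{\rm tri}\langle\Phi\rangle_{\rm tri}^{1/\theta},$$

$$Z_{\rm tri}\le E_0[e^{-\theta(gV+K_1G)}]^{1/\theta}E_0[e^{\theta'K_1G}]^{1/\theta'}\le e^{Cg^{3/2}n^2+O(n)}Z_{\rm kag}.$$

Combine the two bounds and use $\theta\le2$. ∎

On the natural length scale $g^{-4/7}$, the error $g^{3/2}$ per site adds up to only $O(g^{5/14})$.

### D. Correlation inequalities for the trilayer

Introduce

$$s=\varphi_0,\qquad t=-\tfrac12(\varphi_1+\varphi_2),\qquad q=\tfrac12(\varphi_1-\varphi_2).$$

Then $(t,q)\in\{(\pm1,0),(0,\pm1)\}$. Up to a constant, the logarithm of the trilayer weight is

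$$K\sum_{\langle xy\rangle}(s_xs_y+2t_xt_y+2q_xq_y)+2g\sum_x(s_xt_x+q_x^2). \tag{5}$$

Every coefficient is now positive. We realize the $s$ layer on $\mathbb D$.

More generally, consider a weight $\exp(\sum_Aj_AA+\sum_QI_QQ)$ with $j_A,I_Q\ge0$. Here $A$ runs over monomials in $s,t$, and $Q$ over monomials in $q$. Infinite couplings are allowed as limits. Primes refer to a second system with $|j'_A|\le j_A$ and $I'_Q\ge I_Q$.

**Lemma 3.**

*(G1)* $|\langle A\rangle'|\le\langle A\rangle$ *and* $\langle Q\rangle'\ge\langle Q\rangle$.

*(G2)* $\langle s_xs_y\rangle-\langle s_xs_y\rangle'\ge|\langle s_x\rangle\langle s_y\rangle'-\langle s_y\rangle\langle s_x\rangle'|$.

*(G3) If $j'_A=\pm j_A$ and $I'=I$, then $W=Z'/Z$ is at most 1. It is nonincreasing in each $j_A$ and nondecreasing in each $I_Q$.*

These are versions of the two-component Ginibre inequalities [18] and of an inequality of Lebowitz [19].

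*Proof.* In the product of the two systems, consider polynomials with nonnegative coefficients in $s\pm s'$, $t\pm t'$, and $q'\pm q$. They include $A\pm A'$, $Q'\pm Q$, and the total exponent. We claim that each has a nonnegative sum over configurations.

It suffices to check one site, and the case of $s$ is immediate. The sum of

$$(t+t')^a(t-t')^b(q'+q)^c(q'-q)^d$$

vanishes unless $a,b,c,d$ have equal parity. This follows by reversing $(t,t')$, reversing $(q,q')$, and exchanging the copies. If all four are odd, the summand is a square times $(t^2-t'^2)(q'^2-q^2)=(t^2-t'^2)^2$. The claim follows.

Expanding the exponential shows that all these polynomials have nonnegative expectation. Taking $A\pm A'$ and $Q'-Q$ gives (G1). Taking $(s_x\pm s'_x)(s_y\mp s'_y)$ gives (G2). Differentiating $\ln W$ gives (G3). ∎

We also need an estimate at scales where $g$ is a small perturbation. For a zero-field Ising ferromagnet, add F couplings $\lambda\mathcal A$, and let $\Gamma_\lambda$ be the matrix of two-point functions. The Lebowitz four-point inequality [20] gives the standard entrywise bound

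$$d\Gamma_\lambda/d\lambda\le\Gamma_\lambda\mathcal A\Gamma_\lambda. \tag{6}$$

It also holds with plus boundary conditions, since the boundary can be treated as one extra spin.

Let $B$ be a disc of radius $3L$, and let $V_B$ be $V$ restricted to $B$. Let $E^+$ denote three independent layers in $B$, with plus boundary conditions and couplings at most $K_c+1/L$. Call $x,y$ a *central pair* if both lie within $L$ of the center and $|x-y|\ge L/2$.

**Lemma 4.** *If $gL^{7/4}\le\varepsilon$ and $\varepsilon$ is small, then $Z^+:=E^+[e^{gV_B}]\le1+C\varepsilon$. For a central pair,*

$$E^+[\varphi_\alpha(x)\varphi_\beta(y)(e^{gV_B}-1)]\le C\varepsilon L^{-1/4}.$$

*Proof.* Apply (6) to the weight $e^{\lambda gV_B}$, $0\le\lambda\le1$. The matrix $\mathcal A$ has operator norm $2g$.

Let $d_x$ be one plus the distance from $x$ to the boundary. Placing plus boundaries on disjoint discs around $x$ and $y$, and using (P2), bounds the entries of $\Gamma_0$ by

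$$C\big[(1+|x-y|)^{-1/4}+d_x^{-1/4}+d_y^{-1/4}\big].$$

So the Frobenius norm obeys $\|\Gamma_0\|\le CL^{7/4}$. The rows $\Gamma_{0,i}$ of sites within $L$ of the center have norm at most $CL^{3/4}$.

By (6), the logarithmic derivatives of $\|\Gamma_\lambda\|$ and of every row norm are at most $2g\|\Gamma_\lambda\|$. For small $\varepsilon$ these norms therefore grow by a bounded factor, and

$$\Gamma_\lambda(i,j)-\Gamma_0(i,j)\le Cg\|\Gamma_{0,i}\|\,\|\Gamma_{0,j}\|.$$

Entries between different layers at the same $x$ are initially at most $Cd_x^{-1/4}$. Hence

$$\ln Z^+\le Cg\big(L^{7/4}+g\|\Gamma_0\|^2\big)\le C\varepsilon.$$

The second quantity in the lemma is an entry of $(Z^+-1)\Gamma_1+(\Gamma_1-\Gamma_0)$, which gives its bound. ∎

## III. RESULTS

### A. Phase boundaries

**Theorem 1.** *There are $c,C,\kappa>0$ such that the following holds for $0<K_1\le\kappa$.*

*(a) If $0\le K\le K_c-CK_1^{4/7}$, model (1) has a unique Gibbs state, and truncated correlations of local observables decay exponentially.*

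*(b) If $K\ge K_c-cK_1^{4/7}$, there is a block spin $\bar\sigma$ with long-range order. It is a local function of the spins of $\Lambda_0$, odd under spin reversal, with $|\bar\sigma|\le1$. Its translates by a lattice $\mathbb L$ satisfy*

$$\mu(\bar\sigma_p\bar\sigma_{p'})\ge0.9\qquad(p\ne p'\in\mathbb L)$$

*in every periodic Gibbs state $\mu$. The same holds for $\Lambda_1$ and $\Lambda_2$.*

In case (b), every $\mathbb L$-ergodic Gibbs state has $\mu(\bar\sigma)^2\ge0.9$. Spin-reversal symmetry is thus spontaneously broken.

**Theorem 2.** *There is $K_*$ such that the following holds for all $K\ge K_*$ and all $K_1>0$. In every Gibbs state that is ergodic under the sublattice-preserving translations, the three sublattice magnetizations satisfy $|m_\alpha|\ge0.99$ and do not all have the same sign. All six such sign patterns occur.*

At fixed $r$, let $T_1$ be the largest temperature below which spin-reversal symmetry is always broken. Let $T_2$ be the smallest temperature above which the Gibbs state is always unique and exponentially clustering. These are the two transition temperatures of the scenario in Ref. [9].

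Along the ray $K_1=K/r$, Theorem 1 covers $K\le\kappa r$. Theorem 2 covers the rest of the ray once $\kappa r\ge K_*$. This gives Eq. (2). In the $(u,v)$ plane, both lines satisfy

$$v_c-v_{1,2}(u)\asymp(1-u)^{4/7}\qquad(u\to1). \tag{7}$$

### B. The disordered side

*Proof of Theorem 1(a).* Consider the ferromagnet obtained by reversing the sign of $J_1$. Each site has four NN bonds, so (6) gives $d\chi/dK_1\le4\chi^2$ for its maximal finite-volume susceptibility. By (P3), $\chi\le C(K_c-K)^{-7/4}$ at $K_1=0$. Hence $\chi$ stays bounded when $K_c-K\ge CK_1^{4/7}$, with $C$ large. (The same differential bound is applied to F-coupled planes in Ref. [21].)

By the Simon-Lieb inequality [22], the wired FK measure of this ferromagnet connects a site to a distant boundary with exponentially small probability.

We conclude by Newman's comparison [23]. For any boundary spins, the FK measure of (1) is this wired measure conditioned on the decreasing event that no open cluster is frustrated. It is therefore dominated by the wired measure, also after bonds are revealed.

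Explore the boundary cluster of the dominating configuration. Away from this cluster, the configurations for two different boundary conditions can be coupled to agree. The influence of the boundary is thus exponentially small, which gives uniqueness and exponential clustering. ∎

### C. Order in the trilayer

Let $\varepsilon$ be a small absolute constant, fixed in Step 3 below. For small $g$, choose a multiple $L$ of 3 with $\varepsilon/2\le gL^{7/4}\le\varepsilon$, and put $N=ML$ with $M$ an integer. Let $\mathbb L$ be the vertex lattice of $\mathbb T$ dilated by $N$. We keep its bonds in two directions, so that it is a copy of $\mathbb Z^2$.

Given the spins on $\Lambda_0$, sample the other spins of $\mathbb D$ and the FK bonds from their usual local conditional laws. For $p\in\mathbb L$, let $X_p$ be the innermost open circuit around $p$ in the annulus $\eta N\le|x-p|\le N/4$.

Let $\sigma_p$ be the spin on $X_p$, with $\sigma_p=0$ if there is no circuit. Let $\bar\sigma_p$ be its conditional mean given the spins on $\Lambda_0$. These definitions apply both to (1) and to the trilayer.

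A bond $b=(p,p')$ of $\mathbb L$ is *bad* if $\sigma_p\sigma_{p'}\ne1$. Let $f_b$ be the conditional probability of this event given the spins on $\Lambda_0$. Let $D_b$ be the square of side $6N$ centered on $b$.

**Proposition.** *For every $\delta>0$ there are $\eta$ and $M$ such that, for all small $g$ and all $K\ge K_c-1/N$,*

$$\Big\langle\prod_{b\in S}f_b\Big\rangle_{\rm tri}\le\delta^{|S|}$$

*whenever the squares $D_b$, $b\in S$, are disjoint and lie in the system.*

The proof uses the method by which Lebowitz and Pfister bounded the derivative of the surface tension [24]. We apply it on the scale $L$, to small patches of the $t$ layer. These act as an enhancement, in the spirit of Ref. [25].

*Step 1: reduction to one bond.* Consider the FK bonds in the discs of radius $N/4$ around the endpoints of $S$. Conditioning on them deletes the closed bonds and makes the open ones infinitely strong, so Lemma 3 still applies.

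Given the others, a bond is open with probability $w\pi/(w\pi+1-w)$. Here $w=1-e^{-2\tilde K}$, and $\pi$ is the probability that its ends agree when it is removed. By (G1), $\pi$ can only decrease if we delete the $st$ couplings and all couplings outside the discs.

By Holley's inequality, the bonds therefore dominate independent free FK measures at $K_c-1/N$. By (P1), any $k$ given circuits are all missing with probability at most $(C\eta^c)^k$. Fix $\eta$ so that $2C\eta^c\le\delta/2$.

Now reveal the bonds on and inside each $X_p$, or the whole disc if $X_p$ is missing. Let $S'\subset S$ be a set of bonds for which both circuits exist. The probability that all these pairs have opposite signs is at most $Z_{\rm opposite}/Z_{\rm equal}$.

Merge the two circuits of each pair into a single spin. The numerator then arises from the denominator by reversing the couplings attached to the second circuit of each pair. The ratio is thus of the form $W$ in (G3). It can only increase when we weaken $s$ or $st$ couplings, or pin $q_x=1$, which sets $t_x=0$.

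We keep only the $s$ couplings in the squares $D_b$ outside the circuits. We pin $q=1$ except in some well-separated discs inside these squares. The ratio then factorizes over $b$.

It remains to show that, for large $M$ and any circuits $X,Y$ around $p,p'$, the discs can be chosen so that

$$W=Z(X{=}+,Y{=}-)/Z(X{=}+,Y{=}+)\le\delta/2. \tag{8}$$

Indeed, summing over $S'$ then gives $(\delta/2+\delta/2)^{|S|}$.

*Step 2: the case $K\ge K_c+1/L$.* Use no discs, and lower the $s$ coupling to $K_c+1/L$. Then $W$ is the probability that no open path joins $X$ to $Y$ when both are wired. A path joining the discs of radius $\eta N$ around $p$ and $p'$ meets both circuits. Hence (P3) gives (8) for large $M$.

From now on $|K-K_c|\le1/L$, and we lower the $s$ coupling to $K_c-1/N$.

*Step 3: the gain from one disc.* Write $\langle\cdot\rangle$ and $\langle\cdot\rangle'$ for the systems with $Y=+$ and $Y=-$, containing the discs chosen so far. Put

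$$m(x)=\langle s_x\rangle,\qquad \rho(x)=\langle s_x\rangle'/m(x).$$

Lay a square grid of spacing $L$ on the central square of side $4N$ in $D_b$. Let $\bar X,\bar Y$ be the circuits together with their interiors. A grid edge $e=(\zeta,\zeta')$ is a *bridge* if both ends are farther than $4L$ from $\bar X\cup\bar Y$.

Let $B$ be the disc of radius $3L$ around the midpoint of a bridge. Let $\mathcal Q_\zeta$ be the set of sites of $\Lambda_0$ within $L/4$ of $\zeta$, and let $\bar\rho(\zeta)$ be the average of $\rho$ over $\mathcal Q_\zeta$.

Suppose that $B$ is separated from the earlier discs. Unpinning it multiplies $W$ by $\langle F\rangle'/\langle F\rangle$, where

$$F(s)=\Big\langle\exp\Big(2g\sum_{x\in B}s_xt_x\Big)\Big\rangle_B=\sum_Uc_U\prod_{x\in U}s_x.$$

Here $\langle\cdot\rangle_B$ is the $(t,q)$ system in $B$, with $q=1$ outside and no $st$ coupling. By (G1), $c_U\ge0$ and $c_{\{x,y\}}\ge4g^2\langle t_xt_y\rangle_B$. We need three estimates.

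(i) *For a central pair, $\langle t_xt_y\rangle_B\ge cL^{-1/4}$.*

Reverse $\varphi_2$. Both layers then have plus boundary conditions, and their coupling is $e^{g\sum\varphi_1\varphi_2}$. At $g=0$ the correlation is half the truncated two-point function of one layer.

By FKG, that function is at least the probability that $x$ and $y$ are connected to each other but not to the boundary. This probability is at least $cL^{-1/4}$: require a dual circuit between the radii $2L$ and $3L$, and use (P2) inside it.

Now expand the weight in $g$. The terms of positive order are bounded in modulus by the corresponding terms in Lemma 4, so they total at most $C\varepsilon L^{-1/4}$. The normalization is at most $Z^+$. Fixing $\varepsilon$ small proves (i).

(ii) *$\langle F\rangle\le2$.*

Since $c_U\ge0$, we increase $\langle F\rangle$ by setting $s=+$ outside $B$. The result is a ratio of partition functions. Its numerator is at most $Z^+$, term by term in $g$. Its denominator is at least 1, as is seen after reversing $\varphi_2$.

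(iii) *$m(x)\ge c(\eta)N^{-1/8}$ on $\mathcal Q_\zeta\cup\mathcal Q_{\zeta'}$.*

By (G1) we may remove all discs. Then $m(x)$ is at least the free FK probability that $x$ connects to the disc of radius $\eta N$ around $p$, because such a connection meets $X$. Now use (P2).

We apply $\ln(a/a')\ge(a-a')/a$ and keep only the terms $U=\{x,y\}$ with $x\in\mathcal Q_\zeta$ and $y\in\mathcal Q_{\zeta'}$. The other terms are nonnegative by (G1). With (G2) we obtain

$$\begin{aligned}\ln\frac{\langle F\rangle}{\langle F\rangle'}&\ge cg^2L^{-1/4}\sum_{x,y}m(x)m(y)|\rho(x)-\rho(y)|\\&\ge c(\eta)\,M^{-1/4}\,|\bar\rho(\zeta)-\bar\rho(\zeta')|.\end{aligned} \tag{9}$$

The last line uses $g^2L^{-1/4}L^4N^{-1/4}=(gL^{7/4})^2M^{-1/4}$.

*Step 4: the value of $\rho$ near the circuits.* There are absolute constants $R$ and $c_1>0$ with the following property, for large $M$. Let $e$ be a bridge with no earlier disc centered within $RL$ of its midpoint. If an end $\zeta$ is within $5L$ of $\bar X$, then $\bar\rho(\zeta)\ge c_1$. If it is within $5L$ of $\bar Y$, then $\bar\rho(\zeta)\le-c_1$.

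To prove this, take $x\in\mathcal Q_\zeta$ near $X$. Within distance $RL/2$ of $x$, the system is a pure Ising ferromagnet with $\bar X$ fixed to plus. The disc of radius $L$ around $x$ misses $\bar X$. By (P2), the conditional mean of $s_x$ given the spins outside this disc is at most $CL^{-1/8}$ in modulus. In particular, $m(x)\le CL^{-1/8}$.

Let $\mathcal E$ be the event that a circuit of plus spins surrounds $x$ between the radii $10L$ and $RL/2$. Each dyadic annulus contains such a circuit with probability at least $c$, even with minus boundary conditions. Indeed, (P1) provides an open circuit between two dual circuits, and it is colored plus with probability $1/2$. Fixing $\bar X$ to plus only helps, by FKG. Thus $\mathcal E$ fails with probability at most $CR^{-c}$.

On $\mathcal E$, condition on the outermost plus circuit. The mean of $s_x$ is then at least the free FK probability that $x$ connects to $X$ within radius $10L$. This is at least $cL^{-1/8}$ by (P1) and (P2), because $X$ crosses the annulus between the radii $6L$ and $8L$. Hence

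$$\langle s_x\rangle'\ge(c-CR^{-c})L^{-1/8}.$$

Choosing $R$ large proves the claim for $X$. The claim for $Y$ follows by spin reversal.

*Step 5: placing the discs.* A fixed array of discs would allow $\rho$ to vary only in the gaps between them. We therefore place the discs at random.

Give each grid edge an independent exponential clock of rate 1. Call an edge *clean* at time $\lambda$ if no clock within distance $RL$ of it has rung, with distances measured between midpoints. When the clock of a clean bridge rings, unpin its disc. Let $W_\lambda$ be the resulting ratio.

On the grid, define $\hat\rho=c_1$ within $5L$ of $\bar X$ and $\hat\rho=-c_1$ within $5L$ of $\bar Y$. Elsewhere let $\hat\rho$ be $\bar\rho$ truncated to $[-c_1,c_1]$. Every edge across which $\hat\rho$ changes is a bridge. By Step 4, $|\nabla_e\bar\rho|\ge|\nabla_e\hat\rho|$ on clean bridges. Equation (9) therefore gives

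$$\frac{d}{d\lambda}\mathbb E\ln\frac1{W_\lambda}\ge c(\eta)M^{-1/4}\,\mathbb E\sum_{e\ \rm clean}|\nabla_e\hat\rho|. \tag{10}$$

For each $y\in(-c_1,c_1)$, the edge boundary of $\{\hat\rho>y\}$ separates the discs of radius $\eta N$ around $p$ and $p'$. It contains a dual path that either encloses one of these discs or runs from the segment $pp'$ to the boundary of the grid. In both cases it contains a self-avoiding dual path with $n=\lfloor\eta M\rfloor$ edges.

Suppose that more than half the edges of a given such path are not clean. Then at least $n/(CR^2)$ of the at most $CR^2n$ nearby clocks have rung. This has probability at most

$$(C'R^4\lambda)^{n/(CR^2)}\le4^{-n}\qquad(\lambda\le\lambda_0),$$

where $\lambda_0>0$ depends only on $R$. There are at most $CM^23^n$ paths. For large $M$, with probability at least $1/2$, every one of them therefore has at least $n/2$ clean edges.

On this event, integration over $y$ gives $\sum_{e\ \rm clean}|\nabla_e\hat\rho|\ge c_1n$. Since $W_0\le1$, integrating (10) yields

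$$\mathbb E\ln(1/W_{\lambda_0})\ge c(\eta)M^{3/4}.$$

Some choice of discs thus has $W\le\exp[-c(\eta)M^{3/4}]$. Taking $M$ large proves (8) and the Proposition. ∎

### D. Order on the kagome lattice

*Proof of Theorem 1(b).* Fix a bond $b=(p,p')$. Take a tiling with cells of side $12N$, one of which is centered at $p$. The function

$$f=(f_b+\delta)/(1+\delta)$$

is supported inside this cell and satisfies $f_b\le f\le1$.

One in six of its reflected images is a translate of $f$ by a vector of $\mathbb L$, and the corresponding squares are disjoint. Bound the other images by 1. The Proposition and Lemma 2 then give

$$z(f)\le e^{Cg^{3/2}N^2}(2\delta)^{1/12}\le e^{CM^2g^{5/14}}(2\delta)^{1/12}.$$

With $\delta$, $\eta$, and $M$ fixed, choose $\kappa$ so that the exponential factor is at most 2.

The bonds of $\mathbb L$ fall into $n_0$ classes of such translates, where $n_0$ is an absolute constant. Any $n$ bonds contain at least $n/n_0$ from one class. Within a class, the bad events are independent given the spins on $\Lambda_0$. By Lemma 1, in every periodic Gibbs state the $n$ bonds are all bad with probability at most

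$$\big[2(2\delta)^{1/12}\big]^{n/n_0}.$$

For small $\delta$ there is then no infinite dual path of bad bonds. So $\sigma_p\sigma_{p'}\ne1$, for any two points of $\mathbb L$, requires a dual circuit of bad bonds around one of them. The Peierls sum for this event is below $0.05$ if $\delta$ is a sufficiently small absolute constant. Hence $\mu(\bar\sigma_p\bar\sigma_{p'})\ge0.9$.

The argument applies whenever $K\ge K_c-1/N$, and $1/N\ge cK_1^{4/7}$. Translation by $\mathbf a$ gives the other two sublattices. ∎

*Proof of Theorem 2.* Any NNN bond lies inside a cell of side 3 of a suitable tiling. Let $f=1$ if this bond is broken and $f=e^{-2K}$ otherwise.

The configuration $(+,+,-)$ minimizes both terms of (1). Relative to its weight, each cell contributes a factor $e^{-2K}$, either through $f$ or through the broken bond. Hence $z(f)\le Ce^{-2K}$, uniformly in $K_1$.

Lemma 1 and the Peierls argument on $\Lambda_\alpha$ give $\mu(s_xs_y)\ge0.99$ for all $x,y\in\Lambda_\alpha$, once $K\ge K_*$. In an ergodic state this implies $\mu(s_x)\mu(s_y)\ge0.99$. Each sublattice is therefore magnetized with a definite sign.

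Let $\Sigma$ be the sum of $s_is_j$ over NN bonds with an end in $\Lambda_0$. Reweighting by $e^{2K_1\Sigma}$ amounts to reversing the spins of $\Lambda_0$, so it leaves the free energy unchanged. Jensen's inequality then shows that $\mu(\Sigma)\le0$ per unit area.

If the three signs were equal, every term of $\Sigma$ would have mean at least $0.98$, a contradiction. Spin reversal and translation by $\mathbf a$ generate all six nonuniform patterns from any one of them. ∎

### E. Comparison with numerical estimates

Table I expresses the level-spectroscopy temperatures of Ref. [9] relative to $T_c=2.1433J_2$.

**Table I.** Relative shifts obtained from Table I of Ref. [9].

| $r$ | 1/3 | 1/2 | 1 | 2 |
|---|---|---|---|---|
| $T_1/T_c-1$ | 0.120 | 0.117 | 0.103 | 0.081 |
| $T_2/T_c-1$ | 0.307 | 0.297 | 0.254 | 0.196 |

Both shifts are positive and decrease with $r$, in line with Eq. (2). These ratios are too small to test the exponent: from $r=1$ to $r=2$ the shifts fall by a factor of about $1.3$, compared with $2^{4/7}\simeq1.49$. Our constants are not optimized, and they do not improve the numerical values at these ratios.

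Equation (7) gives information that finite sizes cannot reach. The lines enter the point $(1,v_c)$ tangentially to the line $u=1$, both from the side $v<v_c$. A logarithmic factor of the kind proposed for bilayers in Ref. [11] cannot occur in model (1).

## IV. SUMMARY AND DISCUSSION

We have determined the order of both transition lines of model (1) at their merging point. Each is shifted above $T_c$ by an amount of order $(J_1/J_2)^{4/7}$. Any intermediate phase is thus confined to a window of relative width $O(r^{-4/7})$ lying strictly above $T_c$. We have also established the six-fold ferrimagnetic phase for every $J_1>0$, with a threshold on $J_2/T$ that stays finite as $u\to0$.

Equation (5) explains why frustration helps. One sublattice couples only to the sum of the other two. Their mutual AF coupling weakens this sum but does not make its correlations negative. The sum therefore mediates an F interaction of range $K_1^{-4/7}$. On the kagome lattice this structure holds up to gradient terms, which Gaussian domination makes negligible on that scale.

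Three questions remain open.

1. We have not proved that $T_1<T_2$, or that the transitions are of BKT type.
2. Near the cusp our order parameter is a block spin. The six-fold pattern of single-spin magnetizations is proved only in the range of Theorem 2.
3. We expect $r^{4/7}(T_{1,2}/T_c-1)$ to converge to two amplitudes with a universal ratio. Equation (2) shows only that these quantities stay between positive constants.
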